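\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Inv}{\mathrm{Inv}}

\begin{document}

\title[Uniform bounds for residual closures]{Uniform bounds for the residual closures\\ of commensurated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Kropholler, Reid and Wesolek proved that if $G$ is generated by finitely many cosets of a commensurated subgroup $H$, then the residual closure of $H$ is finite modulo its normal core $N$. We weaken their hypothesis and give sharp bounds on the structure of this finite quotient. Its generalized Fitting height is at most the valency of any connected coset graph of $H$. If $G/N$ is residually $p$-soluble, the orders of its $p$-elements are at most the product of the indices $[H:H\cap sHs^{-1}]$ over a generating set. Applications to separable subgroups, vertex-transitive graphs and lattices in products of trees follow. They include a positive answer, for soluble groups, to a question of Spiga on the exponent of vertex stabilizers.
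\end{abstract}

\maketitle

\tableofcontents

We prove one Main Theorem, show that its bounds are attained, and draw some consequences. It is easiest to begin with a special case. Let $G$ be a finitely generated group and let $H$ be a subgroup that is separable (an intersection of subgroups of finite index) and commensurated (commensurate with each of its conjugates). By a theorem of Caprace, Kropholler, Reid and Wesolek \cite{CKRW}, which grew out of \cite[Corollary~4.1]{CM}, the normal core $N$ of $H$ has finite index in $H$. That theorem gives no further information on the finite group $H/N$.

The natural parameter here is the valency $d$ of a connected $G$-invariant graph on $G/H$. The order of $H/N$ is not bounded in terms of $d$, as quotients of the lamplighter group show. We prove that its structure is restricted all the same:
\begin{enumerate}
\item[$\mathbf{A.}$] The generalized Fitting height of $H/N$ is at most $d$. Equality can occur whenever $d$ is a multiple of $4$.
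\item[$\mathbf{B.}$] If $G/N$ is residually soluble, then the exponent and the derived length of $H/N$ are bounded in terms of $d$.
\end{enumerate}
Both statements have content even when $G$ is finite.

Earlier bounds require more than a bound on the valency. Bergman and Lenstra \cite{BL} find a normal subgroup close to $H$ when the indices $[H:H\cap gHg^{-1}]$ are bounded over \emph{all} $g\in G$. The theorem of Thompson and Wielandt \cite{Thompson,Wielandt}, as extended by Spiga \cite{Spiga}, gives a normal $p$-subgroup of bounded index in a finite vertex stabilizer, provided that the local action is semiprimitive. Following Sims \cite{Sims}, Glauberman \cite{Glauberman} treated a finite $p$-group with a single isomorphism between two subgroups of index $p$, and bounded its class modulo the largest invariant subgroup. We know of no earlier form of $\mathbf A$ or $\mathbf B$ that allows an arbitrary local action.

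Spiga has asked whether the order of an automorphism fixing a vertex of a finite connected vertex-transitive graph is bounded in terms of the valency. The question is recorded by Poto\v{c}nik, Toledo and Verret \cite{PTV}, who answer it for valency $3$. Statement $\mathbf B$ answers it for soluble vertex-transitive groups of every valency. We do not settle the question in general. In the last section we reduce it to a problem about finite $p$-groups.

\section{The Main Theorem}

We use the terminology of \cite{CKRW}. A subgroup of $G$ is \textbf{virtually normal} if one of its finite index subgroups is normal in $G$. The \textbf{residual closure} $\wt H$ of $H\le G$ is the intersection of the virtually normal subgroups containing $H$, and $H$ is \textbf{weakly separable} if $H=\wt H$. Let $\mc N(G,H)$ be the set of normal subgroups of $G$ modulo which $H$ is finite. It is closed under finite intersections, and
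\begin{equation}\label{eq:closure}
\wt H=\bigcap_{M\in\mc N(G,H)}HM
\end{equation}
by \cite[Lemma~1]{CKRW}.

For a finite group $X$, let $F^*(X)$ be the generalized Fitting subgroup. Put $F_0(X)=1$ and $F_{i+1}(X)/F_i(X)=F^*(X/F_i(X))$. The least $h$ with $F_h(X)=X$ is the \textbf{generalized Fitting height} $h^*(X)$, which we call the height for short. For soluble $X$ it is the usual Fitting height.

The \textbf{Frattini length} of a finite $p$-group $P$ is the least $k$ with $\Phi^k(P)=1$, where $\Phi(P)=[P,P]P^p$. We write $f_p(X)$ for the Frattini length of a Sylow $p$-subgroup of $X$. A group is \textbf{$p$-soluble} if it has a finite series of normal subgroups in which each factor is abelian or has no element of order $p$. For finite groups this is the usual notion.

\begin{main}
Let $G$ be generated by a subgroup $H$ and a subset $S$. Assume that
$$D:=\prod_{s\in S}[H:H\cap sHs^{-1}]$$
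is finite. Put $N:=\bigcap_{g\in G}g\wt Hg^{-1}$ and $Q:=\wt H/N$.
\begin{enumerate}[label=(\roman*)]
\item The group $Q$ is finite, $\wt H=NH$ and $N=\wt{N\cap H}$.
\item We have $h^*(Q)\le 4\log_2D$. If $HSH$ is closed under inversion and is the union of $d$ left cosets of $H$, then
$$h^*(Q)\le\min\{d,\ 2\log_2D\}.$$
\item If $p$ is a prime and $G/N$ is residually $p$-soluble, then $f_p(Q)\le\log_pD$. In particular, the Sylow $p$-subgroups of $Q$ have exponent at most $D$ and derived length at most $\log_pD$.
\end{enumerate}
\end{main}

The hypothesis holds if $H$ is commensurated and $G$ is generated by finitely many cosets of $H$, so (i) contains the Main Theorem of \cite{CKRW}. We do not need $S$ to be finite, nor the indices $[H:H\cap s^{-1}Hs]$ to be finite, but this gain is elementary. The substance lies in (ii) and (iii). Section~\ref{sec:sharp} shows that both bounds in the display, and the bounds in (iii), are attained for arbitrarily large $D$.

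For (ii) we shall attach to each finite group a sequence of characteristic subgroups, few of which change on passing to a subgroup of small index. From here until the proof of the Main Theorem, all groups are finite.

We recall some standard facts; see \cite[X.13]{HB} and \cite[Chapters IV and IX]{DH}. A group $X$ is quasinilpotent if $X=F^*(X)$. A central extension of a quasinilpotent group is quasinilpotent, and $C_X(F^*(X))\le F^*(X)$ for every $X$. The class of groups of height at most $i$ is closed under normal subgroups, quotients, subdirect products and products of normal subgroups, and height is subadditive in extensions. The group $F_i(X)$ is the largest normal subgroup of height at most $i$, and $F_i(U)=U\cap F_i(X)$ for $U\normal X$. Let $R^i(X)$ be the smallest normal subgroup whose quotient has height at most $i$. Then $R^i$ commutes with surjective homomorphisms, and $R^i(R^j(X))=R^{i+j}(X)$. For $i\ge1$, define
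$$W_i(X):=R^{i-1}(F_i(X)).$$
This subgroup is characteristic, and it is non-trivial exactly when $i\le h^*(X)$.

The first lemma goes back to Wielandt, as does the idea of using residuals to find a subgroup normal in two vertex stabilizers \cite{Wielandt}.

\begin{lem}\label{lem:residual}
Let $U$ be subnormal in $X$ and let $M\normal X$ have height at most $a$. Then $R^a(UM)=R^a(U)$.
\end{lem}

\begin{proof}
Suppose first that $U\normal UM$. Then $UM/R^a(U)$ is a product of two normal subgroups of height at most $a$, so $R^a(UM)\le R^a(U)$. The image of $U$ in $UM/R^a(UM)$ is normal and so has height at most $a$, which gives the reverse inclusion. In general, choose a chain $U=U_0\normal\dots\normal U_n=UM$. We have $U_{j+1}=U_j(U_{j+1}\cap M)$, and $U_{j+1}\cap M$ is subnormal in $M$, hence of height at most $a$. The first case applies to each step.
\end{proof}

\begin{lem}\label{lem:perm}
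If $X\le\Sym(n)$, then $h^*(X)\le\frac32\log_2n$.
\end{lem}

\begin{proof}
We use induction on $n$, the cases $n\le2$ being clear. An intransitive group is a subdirect product of groups of smaller degree. Suppose that $X$ is transitive and preserves a partition into $r$ blocks of size $m$, where $r,m>1$. The kernel of the action on blocks is a subdirect product of normal subgroups of groups of degree $m$. Hence $h^*(X)\le\frac32\log_2m+\frac32\log_2r$.

So let $X$ be primitive, with composition length $c$. By \cite[Theorems~1.3 and~1.5]{GPRV}, we have $c\le\frac83\log_2n-\frac43$, and $c\le\frac{10}{3\log_25}\log_2n-\frac43$ if $X$ is not affine. The second bound settles the non-affine case, since $h^*(X)\le c$. Let $X=V\rtimes X_0$ be affine, with $|V|=n$.

If $n$ is odd, then $X_0$ acts on the $(n-1)/2$ pairs $\{v,-v\}$ with $v\neq0$, and the kernel consists of scalars. Hence $h^*(X)\le1+\max\{1,\frac32\log_2(n/2)\}\le\frac32\log_2n$.

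Finally let $n=2^k$ with $k\ge2$, and put $h=h^*(X)$. If $F_i(X)/F_{i-1}(X)$ is simple, then $X/F_i(X)$ embeds in its outer automorphism group. When this simple factor is cyclic, it follows that $i\ge h-1$. When it is non-abelian, $X/F_i(X)$ is soluble, because outer automorphism groups of finite simple groups are soluble. So at most three of the $h$ factors are simple, and $c\ge2h-3$. Thus $h\le\lfloor\frac43k+\frac56\rfloor$. This is at most $\frac32k$ for $k\ge5$, and it equals $3,4,6$ for $k=2,3,4$.
\end{proof}

Doerk \cite{Doerk}, and for insoluble groups Murashka and Vasil'ev \cite{MV}, bounded the amount by which the height can drop on passing to a maximal subgroup. We need to compare actual subgroups, at every level of the series.

\begin{prop}\label{prop:stable}
Let $B\le X$. Then $W_i(B)=W_i(X)$ for all but at most $2\log_2[X:B]$ values of $i$.
\end{prop}

\begin{proof}
By refining $B\le X$ to a chain of maximal subgroups, we may assume that $B$ is maximal, of index $m$. Let $K$ be its normal core. Let $a$ be least such that $M:=F_a(X)$ is not contained in $K$. Then $X=MB$.

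\smallskip
\emph{Step 1: $F_i(B)=F_i(X)$, and hence $W_i(B)=W_i(X)$, for $i\le a-2$.}
Arguing by induction and factoring out $F_{i-1}(X)=F_{i-1}(B)$, we may assume that $i=1$ and $F_2(X)\le B$. Put $Y=F_1(B)$. Then $Y\cap F_2(X)=F_1(F_2(X))=F_1(X)$, so $[Y,F_2(X)]\le F_1(X)$. Thus $Y/F_1(X)$ centralizes $F^*(X/F_1(X))$ and is therefore contained in it. Hence $Y\le F_2(X)$, and $Y=F_1(X)$.

\smallskip
\emph{Step 2: suppose that $b\ge a$ satisfies}
\begin{equation}\label{eq:star}
R^b(YM)=R^b(Y)\quad\text{for all } Y\normal B.
\end{equation}
\emph{Then $W_i(B)=W_i(X)$ for $i>b$.}
Note that $YM\normal X$ whenever $Y\normal B$. Taking $Y=F_i(B)$ in \eqref{eq:star} gives $R^i(F_i(B)M)=1$, so $F_i(B)M\le F_i(X)$. Taking $Y=F_i(X)\cap B$, for which $YM=F_i(X)$, gives $R^i(Y)=1$, so $Y\le F_i(B)$. Therefore $F_i(X)=F_i(B)M$. Since $i-1\ge b$, one more use of \eqref{eq:star} proves the claim.

By Steps 1 and 2, any $b\geq a$ satisfying \eqref{eq:star} leaves at most $b-a+2$ exceptional values of $i$, namely those with $a-1\le i\le b$.

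\smallskip
\emph{Step 3: \eqref{eq:star} holds with $b=a+u$, where $u=h^*(B/K)$.}
Let $Y\normal B$. The group $R^u(Y)$ is normal in $B$ and contained in $K$, so it is subnormal in $X$. Moreover $R^u(YM)M=R^u(Y)M$. Applying $R^a$ and using Lemma~\ref{lem:residual} on both sides gives $R^{a+u}(YM)=R^{a+u}(Y)$.

Now $B/K$ embeds in $\Sym(m-1)$, so Lemma~\ref{lem:perm} gives
$$u+2\le\lfloor\tfrac32\log_2(m-1)\rfloor+2.$$
The right side is at most $2\log_2m$ for $m\ge16$. For $m=2,\dots,15$ its values are
$$2,3,4,5,5,5,6,6,6,6,7,7,7,7,$$
and these exceed $2\log_2m$ only for $m=5$. The one remaining case is therefore $m=5$ and $u=3$, in which $B/K=\Sym(4)$ and $X/K=\Sym(5)$.

\smallskip
\emph{Step 4: in that case \eqref{eq:star} holds with $b=a+2$.}
Put $F=F_{a-1}(X)\le K$. The group $MK/K$ is a non-trivial quasinilpotent normal subgroup of $\Sym(5)$, so it is $\Alt(5)$. The quasinilpotent group $M/F$ thus has a component $E$ that maps onto $\Alt(5)$ and centralizes $(M\cap K)/F$. It follows that $(M\cap B)/F$ is the product of the commuting subgroups $(M\cap K)/F$ and $E\cap(B/F)$. The first is quasinilpotent and the second is a central extension of $\Alt(4)$. Hence $h^*(M\cap B)\le a+1$.

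Let $Y\normal B$, and put $L=R^1(YM)M=R^1(Y)M$. Since $MK$ has index $2$ in $X$, we have $M\le L\le MK$. So $L=UM$, where $U=L\cap K\normal X$, and
$$U(M\cap B)=L\cap B=R^1(Y)(M\cap B).$$
Using Lemma~\ref{lem:residual} twice in $X$ and twice in $B$, we get
$$R^{a+2}(YM)=R^{a+1}(L)=R^{a+1}(U)=R^{a+1}(L\cap B)=R^{a+2}(Y).$$
This leaves at most $4\le2\log_25$ exceptional values.
\end{proof}

For (iii) we need a setting that survives passage to quotients of $H$. A \textbf{system} on a finite group $X$ is a family of isomorphisms $\phi_s\colon B_s\to C_s$ between subgroups of $X$, almost all of which have $B_s=X$. A normal subgroup $U$ is \textbf{compatible} if $\phi_s(U\cap B_s)=U\cap C_s$ for all $s$. It is \textbf{invariant} if moreover $U\le B_s$ for all $s$. For compatible $U$, put
$$D(U)=\prod_s[U:U\cap B_s].$$

If $U$ is compatible, then $X/U$ inherits the system $B_sU/U\to C_sU/U$, and $D(X)=D(U)D(X/U)$. By the modular law, a normal subgroup containing $U$ is compatible if and only if its image in $X/U$ is, and the product of a compatible subgroup with an invariant one is compatible. There is a largest invariant subgroup $\Inv(X)$, and $\Inv(X/\Inv(X))=1$.

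\begin{prop}\label{prop:system}
Let $X$ carry a system. Suppose that $X$ has a series of compatible normal subgroups in which each factor is an elementary abelian $p$-group or a $p'$-group. Then $f_p(X/\Inv(X))\le\log_pD(X)$.
\end{prop}

\begin{proof}
We use induction on $|X|$, and so may assume that $\Inv(X)=1\neq X$. Let $V$ be the first non-trivial term of the series, and put $Y/V=\Inv(X/V)$. By induction, $f_p(X/Y)\le\log_pD(X/V)$. As $f_p$ is subadditive in extensions, it suffices to prove that
$$f_p(Y)\le\log_pD(V).$$
The subgroup $Y$ is compatible, and $Y=V(Y\cap B_s)=V(Y\cap C_s)$ for all $s$. In particular, $Y\cap B_s$ and $Y\cap C_s$ have index at most $D(V)$ in $Y$.

For a finite group $Z$, let $T_k(Z)$ be generated by the groups $\Phi^k(P)$, where $P$ runs over the Sylow $p$-subgroups of $Z$. The operation $T_k$ preserves inclusions and commutes with surjective homomorphisms, and $T_k(Z)=1$ if and only if $f_p(Z)\le k$.

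\smallskip
\emph{Case 1: $V$ is a $p'$-group.}
Put $k=\lfloor\log_pD(V)\rfloor$, and let $Z$ be one of the groups $Y\cap B_s$ or $Y\cap C_s$. A $p$-subgroup of $\Sym(n)$ has Frattini length at most $\log_pn$, so $T_k(Y)$ acts trivially on the cosets of $Z$ in $Y$. Thus $T_k(Z)\le T_k(Y)\le Z$, and $T_k(Z)$ is normal in $T_k(Y)$. These two groups have the same image in $Y/V$. Their quotient is therefore a $p'$-group generated by $p$-elements, and so $T_k(Y)=T_k(Z)$. It follows that $T_k(Y)$ is invariant, hence trivial.

\smallskip
\emph{Case 2: $V$ is an elementary abelian $p$-group.}
Write $D(V)=p^\delta$. Since $V$ is not invariant, $\delta\ge1$. Regard $V$ as a module over $A=\mathbf F_p[Y/V]$, and let $J$ be the Jacobson radical of $A$. Each $\phi_s$ induces an automorphism of $Y/V$, hence of $A$, and restricts to a semilinear bijection between the submodules $V\cap B_s$ and $V\cap C_s$. Conjugation by an element of $X$ is also semilinear. Every automorphism of $A$ preserves $J$, so the submodules
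$$V_j=\{v\in V\mid J^jv=0\}$$
are compatible normal subgroups of $X$. Write $D(V_j)=p^{\delta_j}D(V_{j-1})$, so that $\sum_{j\geq1}\delta_j=\delta$.

We claim that every simple summand of the semisimple module $V_j/V_{j-1}$ has dimension at most $\delta_j$ over $\mathbf F_p$. Let $U/V_{j-1}$ be the sum of the simple submodules of larger dimension. The images of $V_j\cap B_s$ and $V_j\cap C_s$ in $V_j/V_{j-1}$ are submodules of codimension at most $\delta_j$, so both contain $U/V_{j-1}$. Semilinear bijections preserve simplicity and dimension. Hence $U$ is a compatible normal subgroup, and
$$U=(U\cap B_s)+V_{j-1}=(U\cap C_s)+V_{j-1}.$$
Consequently $J^{j-1}U=J^{j-1}(U\cap B_s)=J^{j-1}(U\cap C_s)$ is invariant, and therefore zero. This says that $U=V_{j-1}$, as claimed.

Let $P$ be a $p$-subgroup of $Y/V$, and let $I$ be the augmentation ideal of $\mathbf F_p[P]$. The claim gives $I^{\delta_j}V_j\le V_{j-1}$, so $I^\delta V=0$. Since $\Phi^k(P)\subseteq1+I^{2^k}$ and $2^{\delta-1}\ge\delta$, the group $Y_0/V:=T_{\delta-1}(Y/V)$ acts trivially on $V$. Being characteristic in $Y/V$, it is invariant in $X/V$. Thus
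$$Y_0=V(Y_0\cap B_s)=V(Y_0\cap C_s),$$
where $V$ is central in $Y_0$ and has exponent $p$. So the subgroup generated by commutators and $p$th powers is the same in $Y_0$, in $Y_0\cap B_s$ and in $Y_0\cap C_s$. It is therefore invariant, hence trivial. We conclude that $f_p(Y)\le f_p(Y/Y_0)+f_p(Y_0)\le(\delta-1)+1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i) For $M\in\mc N(G,H)$, let $d_s(M)$ be the size of the $H$-orbit of the coset $sHM$ in $G/HM$. This number is at most $[H:H\cap sHs^{-1}]$, and it does not decrease when $M$ is made smaller. Choose $M$ to maximize $\prod_sd_s(M)$, and let $L\in\mc N(G,H)$ with $L\le M$.

For each $s\in S$, the natural map from the orbit of $sHL$ to the orbit of $sHM$ is bijective and $HL$-equivariant. As $M$ acts trivially on $G/HM$, the group $HL\cap M$ fixes $sHL$. Hence $s^{-1}(HL\cap M)s\le HL\cap M$, and equality holds because $(HL\cap M)/L$ is finite. So $HL\cap M$ is normalized by $S$ and $H$, and is normal in $G$.

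Intersecting over all $L$ and using \eqref{eq:closure}, we see that $\wt H\cap M$ is normal in $G$. It has finite index in $\wt H$, since $\wt H\le HM$. Thus $Q$ is finite. The group $NH\le\wt H$ is then virtually normal, so it equals $\wt H$. Finally, $N$ belongs to $\mc N(G,H)=\mc N(G,N\cap H)$. Every $L\le N$ in this set satisfies $N\le HL$, so $N=(N\cap H)L$. Now \eqref{eq:closure} gives $N=\wt{N\cap H}$.

\smallskip
For (ii) and (iii) we replace $(G,H)$ by $(G/N,Q)$. Since $Q$ is the image of $H$, this increases neither $d$ nor any of the indices defining $D$. So we may assume that $H$ is finite and contains no non-trivial normal subgroup of $G$.

\smallskip
(ii) For a double coset $\Delta=HgH$, put $n_\Delta=|\Delta|/|H|=[H:H\cap gHg^{-1}]$. Let $E_\Delta$ be the set of $i$ such that $W_i(H\cap gHg^{-1})\ne W_i(H)$. This set depends only on $\Delta$, since $W_i(H)\normal H$. By Proposition~\ref{prop:stable} it has at most $\lfloor2\log_2n_\Delta\rfloor$ elements.

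Let $\Delta$ run over the double cosets in $HSH\cup HS^{-1}H$, and suppose that $i$ lies in none of the sets $E_\Delta$. For $s\in S$, conjugation by $s$ carries $H\cap s^{-1}Hs$ onto $H\cap sHs^{-1}$. The value of $W_i$ on each of these groups is $W_i(H)$, so $s$ normalizes $W_i(H)$. Therefore $W_i(H)$ is normal in $G$, hence trivial, and $i>h^*(H)$. It follows that
$$h^*(H)\le\sum_\Delta\lfloor2\log_2n_\Delta\rfloor.$$
Since $n_\Delta=n_{\Delta^{-1}}$, the sum is at most $4\log_2D$. If $HSH$ is closed under inversion, it is at most $2\log_2D$. It is then also at most $\sum_\Delta n_\Delta=d$, because $\lfloor2\log_2n\rfloor\le n$ for every integer $n\ge1$.

\smallskip
(iii) The maps $x\mapsto s^{-1}xs$ from $H\cap sHs^{-1}$ to $H\cap s^{-1}Hs$ form a system on $H$, with $D(H)\le D$ and $\Inv(H)=1$. Every normal subgroup of $G$ meets $H$ in a compatible subgroup. As $H$ is finite, there is $L\normal G$ such that $H\cap L=1$ and $G/L$ is $p$-soluble. Choose a series of normal subgroups from $L$ to $G$ whose factors are abelian or have no element of order $p$. Refine each abelian factor by its $p^j$-torsion subgroups, for $p^j\le|H|$. Intersecting with $H$ gives a series as in Proposition~\ref{prop:system}, and the result follows.
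\end{proof}

\begin{rmk}
The classification of finite simple groups is used only in Lemma~\ref{lem:perm}, and the bound $h^*(Q)\le d$ does not depend on it. Indeed, if $X$ is primitive then $F^*(X)$ is transitive, so $X/F^*(X)$ is a quotient of a point stabilizer. With the reductions in Lemma~\ref{lem:perm}, induction gives $h^*(X)\le n-1$ for all $X\le\Sym(n)$. Steps 1--3 of Proposition~\ref{prop:stable} then leave at most $m$ exceptional values for a maximal subgroup of index $m$, and so at most $[X:B]$ in general.
\end{rmk}

\section{Sharpness of the bounds}\label{sec:sharp}

In all the examples $H$ is finite with trivial normal core, so that $Q=H$.

\begin{prop}\label{prop:sharp}
For each $k\ge1$ there are a finite group $G_k$, a soluble subgroup $H_k$ with trivial normal core, and a set $S_k$ of involutions with $G_k=\langle H_k\cup S_k\rangle$, such that
$$h^*(H_k)=4k=d=2\log_2D.$$
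\end{prop}

\begin{proof}
Let $G_1$ be the automorphism group of the incidence graph of the projective plane of order $3$, and let $\Omega$ be the vertex set of this connected $4$-valent graph. The stabilizer of a line $\omega$ is $H_1=\mathrm{AGL}_2(3)$. Its Fitting series has factors $C_3^2$, $Q_8$, $C_3$, $C_2$, and $O_2(H_1)=1$. Let $s$ be a polarity that takes $\omega$ to a point on $\omega$, and put $S_1=\{s\}$. Then $G_1=\langle H_1,s\rangle$ and $[H_1:H_1\cap sH_1s^{-1}]=4$.

Define
$$G_{k+1}=G_k\wr_\Omega G_1\quad\text{and}\quad H_{k+1}=H_k\wr_\Omega H_1.$$
Let $S_{k+1}$ consist of $s$ and the copy of $S_k$ in the coordinate $\omega$. Then $H_{k+1}$ has trivial core, and it generates $G_{k+1}$ together with $S_{k+1}$. Since $H_1$ fixes $\omega$, each of the $k+1$ involutions in $S_{k+1}$ gives index $4$. Thus for $(G_k,H_k,S_k)$ we have $D=4^k$ and $d\le4k$.

We show by induction that $H_k$ has height $h=4k$ and that $H_k/F_{h-1}(H_k)$ is a $2$-group. Assume this for $A=H_k$, and put $X=A\wr_\Omega H_1$. For $i<h$, the group $F_i(X)$ meets $A^\Omega$ in $F_i(A)^\Omega$, so it centralizes the non-trivial group $(A/F_i(A))^\Omega$. It therefore acts trivially on $\Omega$, and $F_i(X)=F_i(A)^\Omega$. The base group of $X/F_{h-1}(X)$ is a non-trivial $2$-group. The odd part of the Fitting subgroup of this quotient centralizes the base group and so is trivial, while the $2$-part maps into $O_2(H_1)=1$. Hence $F_h(X)=A^\Omega$. So $X$ has height $h+4$, with top factor $C_2$.

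Finally, the Main Theorem forces $d=4k$.
\end{proof}

The bounds in (iii) are attained for every prime power $D=p^k$. Take $G=P\wr C_2$ with $P$ cyclic of order $p^k$, let $H$ be the first copy of $P$, and let $S$ consist of the swap. Then $H$ has exponent $D$ and Frattini length $\log_pD$. For the derived length, let $P\le\Sym(p^k)$ be a Sylow $p$-subgroup, with point stabilizer $P_0$, and take $H=P\times P_0$ in $P\wr C_2$. Again $D=p^k$, and $H$ has derived length $k$.

The hypothesis in (iii) cannot simply be dropped. Let $H$ be dihedral of order $8$, generated by involutions $x_0$ and $x_2$, and put $x_1=[x_0,x_2]$. Let $G$ be the HNN-extension whose stable letter $s$ conjugates $x_0$ to $x_1$ and $x_1$ to $x_2$. Then $H$ has trivial core and exponent $4$, although $D=2$ for $S=\{s\}$.

Lastly, the order of $Q$ is not bounded in terms of $D$. In $C_2\wr C_n$, let $H$ be the product of all but one of the coordinates, and let $S$ consist of a generator of $C_n$. Then $D=2$ and $|H|=2^{n-1}$.

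\section{Applications to subgroup separability}

For a subgroup that is separated by finite soluble quotients, the two bounds can be combined. They then give a bound on the index itself, in terms of $D$ and the number of generators of $H$.

\begin{cor}\label{cor:prosoluble}
Let $G$, $H$, $S$ and $D$ be as in the Main Theorem, and let $N$ be the normal core of $H$. Suppose that $H$ is closed in the prosoluble topology of $G$, or that $G$ is soluble and $H$ is weakly separable. Then:
\begin{enumerate}[label=(\roman*)]
\item $H/N$ is a finite soluble group of derived length at most $4(\log_2D)^2$, and its exponent divides $\mathrm{lcm}(1,\dots,D)$;
\item if $H$ is generated by $r$ elements, then $[H:N]$ is bounded in terms of $r$ and $D$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $H=\wt H$ and $G/N$ is residually soluble. In the first case this is because $N$ is the intersection of the cores of the groups $HM$ with $G/M$ finite and soluble. So $H/N$ is finite and soluble, and part (iii) of the Main Theorem applies to every prime. This bounds the exponent. By parts (ii) and (iii), the Fitting series of $H/N$ has at most $4\log_2D$ factors, each of derived length at most $\log_2D$. This proves (i). Schreier's bound on the number of generators of a finite index subgroup, applied down the derived series, now gives (ii).
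\end{proof}

\section{Applications to groups acting on graphs}

\begin{cor}\label{cor:graphs}
Let $\Gamma$ be a connected graph of finite valency $d\geq1$, and let $G\le\Aut(\Gamma)$ be vertex-transitive. Suppose that a vertex stabilizer $G_v$ is weakly separable in $G$, as is the case when it is finite. Then $G_v$ is finite, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $h^*(G_v)\le d$. If $G$ is arc-transitive, then $h^*(G_v)\le2\log_2d$.
\item If $G$ is residually $p$-soluble, then every $p$-element of $G_v$ has order at most $3^{d/3}$. If $G$ is also arc-transitive, the order is at most $d$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $H=G_v$. For each $H$-orbit of neighbours of $v$, choose an element of $G$ that moves $v$ into that orbit, and let $S$ be the set of chosen elements. By connectedness, $G=\langle H\cup S\rangle$. The set $HSH$ consists of all elements that move $v$ to a neighbour. It is thus closed under inversion and is the union of $d$ left cosets of $H$. The number $D$ is the product of the orbit sizes, whose sum is $d$. Hence $D\le3^{d/3}$, and $D=d$ in the arc-transitive case. The core of $H$ is trivial, so the Main Theorem gives the result.
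\end{proof}

In particular, if $G$ is a soluble arc-transitive group of automorphisms of a finite connected graph of valency $d$, then the exponent of $G_v$ divides $\mathrm{lcm}(1,\dots,d)$. If $G$ is only vertex-transitive, the same holds with $\lfloor3^{d/3}\rfloor$ in place of $d$. This is the answer to Spiga's question for soluble groups. The action of $C_d\wr C_2$ on $K_{d,d}$ shows that elements of order $d$ do occur.

\section{Applications to lattices in products of trees}

Burger and Mozes \cite{BM} used the Thompson--Wielandt theorem to detect irreducibility of a lattice from its action on a finite ball, assuming a primitive local action. The Main Theorem gives a sufficient condition of the same kind for any local action.

\begin{cor}\label{cor:lattices}
Let $T_1$ and $T_2$ be locally finite trees, with $T_1$ regular of valency $d$. Let $\Lambda\le\Aut(T_1)\times\Aut(T_2)$ be a lattice that is transitive on the vertices of $T_1$, and let $v$ be such a vertex. Suppose that the finite group induced by $\Lambda_v$ on some ball around $v$ has generalized Fitting height greater than $d$. Then $\Lambda_v$ is not weakly separable in $\Lambda$, and the projection of $\Lambda$ to $\Aut(T_1)$ is not discrete. In particular, $\Lambda$ is not virtually the product of its intersections with the two factors.
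\end{cor}

\begin{proof}
Choose $S$ for the action on $T_1$ as in Corollary~\ref{cor:graphs}, and let $N$ be the kernel of that action. If $\Lambda_v$ were weakly separable, then $\Lambda_v/N$ would be finite of height at most $d$. The same would hold for the group induced on any ball around $v$, contrary to hypothesis. If the projection were discrete, then $\Lambda_v/N$ would be finite and $\Lambda_v$ would be virtually normal, which we have just excluded. Finally, if the product of the two intersections had finite index in $\Lambda$, then the projection would contain a discrete subgroup of finite index, and so would be discrete.
\end{proof}

\section{The exponent in general}

We have not been able to decide whether the exponent of $Q$ is bounded in terms of $D$ with no solubility hypothesis. A positive answer would settle Spiga's question. The next proposition shows that it would be enough to bound the exponent of a finite $p$-group $P$ that carries a system with $\Inv(P)=1$, in terms of $D(P)$.

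\begin{prop}\label{prop:sylow}
Let the finite group $X$ carry a system $(\phi_s)$ with $\Inv(X)=1$, and let $P$ be a Sylow $p$-subgroup of $X$. Then $P$ carries a system with $\Inv(P)=1$ and with $D(P)$ bounded in terms of $D(X)$ alone. Its maps are restrictions of composites of the $\phi_s$ and inner automorphisms of $X$.
\end{prop}

\begin{proof}
Composing $\phi_s$ with inner automorphisms on either side does not change the invariant subgroups of $X$. By Sylow's theorem we may therefore assume that $P\cap B_s$ is a Sylow subgroup of $B_s$ and that $\phi_s(P\cap B_s)=P\cap C_s$.

Let $K$ be the intersection of all conjugates of all the groups $B_s$ and $C_s$. Its index $m$ in $X$ is at most $(D(X)!)^2$. By the Frattini argument, $K$ has a transversal $T$ in $X$ that normalizes $P\cap K$. Give $P$ the system consisting of the restrictions of the $\phi_s$ to $P\cap B_s$, together with the conjugations of $P\cap K$ by the elements of $T$. Then $D(P)\le D(X)m^m$.

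The group $U=\Inv(P)$ lies in $K$, is normalized by $T$, and satisfies $\phi_s(U)=U$ for all $s$. Since $X=KT$, the normal closures of $U$ in $K$ and in $X$ coincide. They therefore also coincide with its normal closures in $B_s$ and in $C_s$. This common subgroup is invariant in $X$, so $U=1$.
\end{proof}

As $D(P)$ is a power of $p$, and $P=1$ when $D(P)=1$, only boundedly many primes divide $|X|$. So bounds for the Sylow subgroups give a bound for $X$. The reduction also extends part (iii) of the Main Theorem to some groups that are not $p$-soluble, with a weaker bound.

\begin{cor}
In the setting of the Main Theorem, suppose that $G/N$ is finite and that its composition factors have abelian Sylow $p$-subgroups. Then $f_p(Q)$ is bounded in terms of $D$.
\end{cor}

\begin{proof}
Give $Q$ the system used in the proof of part (iii), and apply Proposition~\ref{prop:sylow} to a Sylow $p$-subgroup $P$ of $Q$. All maps in the resulting system on $P$ are induced by conjugation in $G/N$. Let $(G_i)$ be an ascending chief series of $G/N$. Each group $(P\cap G_i)/(P\cap G_{i-1})$ is abelian. Hence the subgroups $\{x\in P\cap G_i\mid x^{p^j}\in G_{i-1}\}$ form a series of compatible normal subgroups of $P$ with elementary abelian factors. Proposition~\ref{prop:system} now gives $f_p(Q)\le\log_pD(P)$.
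\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} G.~M. Bergman and H.~W. Lenstra, Jr., Subgroups close to normal subgroups, \emph{J. Algebra} \textbf{127} (1989), 80--97.

\bibitem{BM} M.~Burger and S.~Mozes, Lattices in product of trees, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{92} (2000), 151--194.

\bibitem{CKRW} P.-E. Caprace, P.~H. Kropholler, C.~D. Reid and P.~Wesolek, On the residual and profinite closures of commensurated subgroups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{169} (2020), 411--432; arXiv:1706.06853.

\bibitem{CM} P.-E. Caprace and N.~Monod, Decomposing locally compact groups into simple pieces, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{150} (2011), 97--128.

\bibitem{Doerk} K.~Doerk, \"Uber die nilpotente L\"ange maximaler Untergruppen bei endlichen aufl\"osbaren Gruppen, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{91} (1994), 19--21.

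\bibitem{DH} K.~Doerk and T.~Hawkes, \emph{Finite soluble groups}, de Gruyter, Berlin, 1992.

\bibitem{GPRV} S.~P. Glasby, C.~E. Praeger, K.~Rosa and G.~Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, \emph{J. London Math. Soc.} (2) \textbf{98} (2018), 557--572; arXiv:1712.05520.

\bibitem{Glauberman} G.~Glauberman, Isomorphic subgroups of finite $p$-groups. I, \emph{Canad. J. Math.} \textbf{23} (1971), 983--1022.

\bibitem{HB} B.~Huppert and N.~Blackburn, \emph{Finite groups III}, Springer, Berlin, 1982.

\bibitem{MV} V.~I. Murashka and A.~F. Vasil'ev, On the length of a maximal subgroup of a finite group, arXiv:2503.24335.

\bibitem{PTV} P.~Poto\v{c}nik, M.~Toledo and G.~Verret, On orders of automorphisms of vertex-transitive graphs, arXiv:2106.06750.

\bibitem{Sims} C.~C. Sims, Graphs and finite permutation groups, \emph{Math. Z.} \textbf{95} (1967), 76--86.

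\bibitem{Spiga} P.~Spiga, Two local conditions on the vertex stabiliser of arc-transitive graphs and their effect on the Sylow subgroups, \emph{J. Group Theory} \textbf{15} (2012), 23--35; arXiv:1102.4421.

\bibitem{Thompson} J.~G. Thompson, Bounds for orders of maximal subgroups, \emph{J. Algebra} \textbf{14} (1970), 135--138.

\bibitem{Wielandt} H.~Wielandt, \emph{Subnormal subgroups and permutation groups}, lecture notes, Ohio State University, Columbus, 1971.

\end{thebibliography}

\end{document}
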